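\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Testing gravity with photon frequency shift without a model of the source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Schwarzschild field a clock on a circular orbit of radius $\frac32 r_A$ keeps pace with a static clock at radius $r_A$. This coincidence has been proposed as a null test of General Relativity, but it is spoiled by the rotation and by the shape of the source. We show that it is a special case of an exact law. Along a polar geodesic outside any isolated, stationary and axisymmetric body, a weighted mean of the frequency shift, completed by terms built from the speed and from gyroscope readings, equals the redshift of the reference clock with respect to infinity. The law holds to all orders in the field strength and in the spin, for any eccentricity, and it contains no parameter of the source. Two different orbits must therefore return the same number. In the weak field we allow for a body of any shape and for any modification of Newton's law, and prove that the difference between the two numbers is a positively weighted integral of the Laplacian of the potential. For a rigid body with the mass and size of the Earth, $73$ passes keep the Newtonian background below $3\times10^{-20}$ whatever the mass distribution, against $10^{-12}$ in the original proposal. We apply the result to Yukawa-like and power-like corrections.
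\end{abstract}

\maketitle

\section{Introduction and physical setup}

General relativity (GR) has passed all Solar system tests \cite{will}, while the accelerated expansion of the Universe keeps motivating theories in which the gravitational potential is modified over some range of distances \cite{joyce}. Around the Earth, a search for such modifications faces a basic difficulty: an unexpected potential may come from a new law of gravity or from an unexpected distribution of mass. Null tests, whose outcome in GR is known in advance, are therefore especially valuable.

One of them was proposed by Buoninfante, Lambiase and Stabile \cite{bls}. An observer $A$ at radius $r_A$ sends a photon to an observer $B$ on a circular equatorial orbit. For a spherical source the static frequency shift vanishes at $r_B=\frac32r_A$ \cite{kohlrus}, an orbit also known in satellite navigation \cite{ashby}. The authors of Ref.~\cite{bls} concluded that a fractional shift above the rotational term, $1.2\times10^{-12}$ for the Earth, would point to new physics. They left open the departures from circular motion and from spherical symmetry.

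These departures have been treated perturbatively. The zero-shift orbit is known to first order in the oblateness $J_2$ for circular mean orbits \cite{yang,turyshev}, and frequency transfer has been computed through order $c^{-4}$ for a given set of multipole moments \cite{blanchet,linet}; see Ref.~\cite{philipp} for a general formulation. However, the tabulated multipoles are fitted under the assumption of Newton's law, and Berg\'e et al.\ \cite{berge} have stressed that they are entangled with the very deviations one is looking for. Combinations of orbital elements remove finitely many multipoles \cite{ciufolini}. Relations between epicyclic frequencies and the Ricci tensor remove all of them, but only for infinitesimal oscillations about an equatorial circle \cite{vieira,delgado}.

In this Letter we remove all the multipoles, on a finite orbit and without approximation, by placing $B$ on a {\it polar} orbit. Half a revolution, rotated about the axis, generates a closed surface around the source. On this surface the clock measures the potential, and the bending of the orbit measures its normal derivative. The vacuum equations tie these data together. At leading order, with $G$ explicit and $c=1$, the resulting law is
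\begin{equation}
\frac12\int\sin\theta\left[y\,d\theta+v^2\left(\frac{d\theta}{2}+d\psi\right)\right]=W_A .
\label{law}
\end{equation}
Here $y=\ln(d\tau_B/d\tau_A)$ is the frequency shift,\footnote{For the radial link of Ref.~\cite{bls}, $y=-\ln(\nu_B/\nu_A)\simeq2\delta$.} $v$ and $\theta$ are the speed and the colatitude of $B$, $\psi$ is the angle through which its velocity has turned, and $W_A$ is the redshift of $A$ with respect to infinity. On a circle $d\psi=d\theta$, and the familiar factor $\frac32$ appears. Our main result is Eq.~\eqref{exact}, the version of this law that is exact in GR.

The tools are classical. Green's identity underlies physical geodesy \cite{heiskanen}. The linear system of the stationary axisymmetric Einstein equations goes back to Refs.~\cite{maison,bz,bm}, and its integration along a boundary, the axis and infinity is the basis of the solution of boundary value problems in Refs.~\cite{nm,lf}. What is new, to our knowledge, is that a single freely falling observer collects all the boundary data, together with the frequency shift law and the null test that follow.

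\section{Theoretical framework}

\subsection{Weak field}

Let $(\rho,\varphi,z)$ be nonrotating cylindrical coordinates about the spin axis of the source, and let $r,\theta$ be polar coordinates in the half-plane $\rho\geq0$ about a point $O$ of the axis. We call {\it pass} a worldline whose projection on this half-plane is a simple smooth curve $C$ that starts on the axis at a point $N$ above $O$, ends on the axis at a point $S$ below $O$, and has the source on its inner side.

We use the Hodge star of the half-plane, $\star dr=r\,d\theta$ and $\star(r\,d\theta)=-dr$, with $\vol=dr\wedge r\,d\theta$. Any two one-forms obey $\eta\wedge\star\zeta=-\star\eta\wedge\zeta=(\eta\cdot\zeta)\,\vol$. Along $C$ one has $\star dF=\partial_nF\,dl$, where ${\bf n}$ is the outward normal and $dl$ the line element. For an axisymmetric function $F$ we define
\begin{equation}
\cG[F]=\tfrac12\sin\theta\,(F\,d\theta+\star dF).
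\end{equation}
Let $\Delta$ be the flat three-dimensional Laplacian, so that $d(\rho\star dF)=\rho\,\Delta F\,\vol$. Since $\sin\theta=\rho/r$ and $d(1/r)\wedge\rho\star dF=-\sin\theta\,dF\wedge d\theta$, we get
\begin{equation}
d\cG[F]=\tfrac12\sin\theta\,\Delta F\,\vol .
\label{dG}
\end{equation}
The form $\cG$ vanishes on the axis. Hence, if $C_2$ lies outside $C_1$ and $V$ is the shell between the surfaces they generate, Stokes' theorem gives Green's identity
\begin{equation}
\int_{C_2}\cG[F]-\int_{C_1}\cG[F]=\frac1{4\pi}\int_V\frac{\Delta F}{r}\,d^3x .
\label{green}
\end{equation}
Sending $C_2$ to infinity shows that $\int_C\cG[F]=0$ if $F$ is harmonic outside $C$ and decays at infinity.

Consider now any metric theory with Newtonian potential $\Phi$, without assuming a field equation. At order $c^{-2}$,
\begin{equation}
y=\Phi-\tfrac12v^2+W_A,\qquad \dot{\bf v}={\bf f}-\nabla\Phi ,
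\end{equation}
where $W_A=\frac12v_A^2-\Phi_A$ is constant and ${\bf f}$ is the nongravitational acceleration, read by an accelerometer. The quantity
\begin{equation}
\cW[C]\equiv\frac12\int_C\sin\theta\left[\Big(y+\frac{v^2}{2}\Big)d\theta+({\bf f}-\dot{\bf v})\cdot{\bf n}\,dl\right]
\label{W}
\end{equation}
is made of measured data only, and it satisfies
\begin{equation}
\cW[C]=W_A+\int_C\cG[\Phi].
\label{WG}
\end{equation}
In an axisymmetric Newtonian field the last integral vanishes. A free polar orbit is then planar, with $-\dot{\bf v}\cdot{\bf n}\,dl=v^2d\psi$, and Eq.~\eqref{law} follows. The orbit used is the true one, so no expansion in the multipoles or in the eccentricity has been made.

If $\Phi$ depends on the longitude, we assume it to be stationary in the frame of the body, and we average $\cW$ over copies of the pass rotated about the axis. This replaces $\Phi$ in Eq.~\eqref{WG} by its longitude average $\bar\Phi$. For two passes we then obtain
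\begin{equation}
\cS\equiv\cW[C_2]-\cW[C_1]=\frac1{4\pi}\int_V\frac{\Delta\Phi}{r}\,d^3x .
\label{signal}
\end{equation}
The reference clock has dropped out, and so has every Newtonian field sourced inside $C_1$ or outside $C_2$.

The curve $C$ may also be a meridian of ground stations. On an axisymmetric level surface that contains $A$ and rotates with angular velocity $\omega_A$, we have $y=0$, $\dot{\bf v}=-\nabla(v^2/2)$ with $v=\omega_A\rho$, and ${\bf f}=g\,{\bf n}$, where $g$ is the surface gravity. Equation~\eqref{green}, with $C_1$ shrinking to $O$, gives $\int_C\cG[v^2/2]=\omega_A^2\langle r^2\rangle$, where $\langle\cdot\rangle=\frac12\int(\cdot)\sin\theta\,d\theta$. Thus a polar orbit has zero mean shift, $\langle y\rangle=0$, if and only if
\begin{equation}
\frac12\int\sin\theta\,v^2\Big(\frac{d\theta}2+d\psi\Big)=\oint\frac{g\,dS}{4\pi r}+\omega_A^2\langle r^2\rangle ,
\end{equation}
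with the left side taken on the orbit and the right side on the ground. For a circular orbit around a static sphere this reads $\frac32v^2=g\,r_A$, that is, $r_B=\frac32r_A$.

\subsection{Full general relativity}

We now drop the weak-field approximation and take the stationary axisymmetric vacuum metric in canonical coordinates,
\begin{align}
ds^2={}&-e^{2U}dt^2+\rho^2e^{-2U}(d\varphi-\omega\,dt)^2\nonumber\\
&+e^{2\gamma-2U}(d\rho^2+dz^2).
\label{metric}
\end{align}
We assume that $U,\omega,\gamma$ are smooth up to the axis on and outside $C$, and that $U\to U_\infty$, $r\nabla U\to0$ and $r^2\nabla\omega\to0$ at infinity. We normalize $t$ to be the proper time of $A$. Then $y=\ln(d\tau_B/dt)$, and $W_A=U_\infty$ is the logarithm of the rate of a clock at rest at infinity.

The Einstein equations for $U$ and $\omega$ are $\Delta U=\frac12\rho^2e^{-4U}|\nabla\omega|^2$ and $\nabla\cdot(\rho^2e^{-4U}\nabla\omega)=0$, with flat operators \cite{bw}. In terms of $\chi=\rho\,e^{-2U}d\omega$, these equations and $d^2\omega=0$ read
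\begin{align}
\Delta U&=\tfrac12|\chi|^2,\label{e1}\\
d\star\chi&=-2(d\ln\rho-dU)\wedge\star\chi,\label{e2}\\
d\chi&=(d\ln\rho-2dU)\wedge\chi .\label{e3}
\end{align}
Because of the source in Eq.~\eqref{e1}, Green's identity no longer closes on the orbit. To overcome this we introduce the one-forms
\begin{align}
a&=\cos\theta\,dU+\sin\theta\star dU=2\cG[U]+d(U\cos\theta),\nonumber\\
b_+&=\sin^2\tfrac\theta2\left(\star\chi-\tan\tfrac\theta2\,\chi\right),\label{forms}\\
b_-&=\cos^2\tfrac\theta2\left(\star\chi+\cot\tfrac\theta2\,\chi\right),\nonumber
\end{align}
which are regular on the axis since $\chi$ carries a factor $\sin\theta$. They satisfy
\begin{equation}
da=b_-\wedge b_+,\qquad db_\pm=\pm2\,a\wedge b_\pm .
\label{flat}
\end{equation}
Indeed, by Eqs.~\eqref{dG} and \eqref{e1}, both sides of the first relation equal $\frac12\sin\theta\,|\chi|^2\vol$. For the second, write $b_\pm=P(\theta)\chi+Q(\theta)\star\chi$ and use Eqs.~\eqref{e2} and \eqref{e3}, with $d\ln\rho=dr/r+\cot\theta\,d\theta$:
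\begin{align}
db_\pm=\Big[&(P'+P\cot\theta+2Q)\,d\theta\nonumber\\
&+(Q'+P-2Q\cot\theta)\,\frac{dr}{r}\nonumber\\
&-2(P\,dU+Q\star dU)\Big]\wedge\chi .
\end{align}
The coefficients of $d\theta$ and $dr/r$ vanish for both pairs $(P,Q)$ in Eq.~\eqref{forms}. On the other hand,
\begin{align}
a\wedge b_\pm=\big[&(P\cos\theta+Q\sin\theta)\,dU\nonumber\\
&+(P\sin\theta-Q\cos\theta)\star dU\big]\wedge\chi ,
\end{align}
and the two coefficients here are $\mp P$ and $\mp Q$. This proves Eq.~\eqref{flat}.

The relations \eqref{flat} are the integrability conditions of
\begin{equation}
dp=a\,p+b_+q,\qquad dq=-b_-p-a\,q ,
\label{linear}
\end{equation}
which is a gauge-transformed version of the linear system of Ref.~\cite{bm}. The part of the half-plane outside $C$ is simply connected, so it carries a unique solution with $(p,q)=(0,e^{-U})$ at $N$. We follow this solution along the rest of the boundary.

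On the northern axis $a=dU$ and $b_+=0$, so that $(p,q)=(0,e^{-U})$ all the way to infinity. On a large semicircle the integrals of $|a|$ and $|b_\pm|$ tend to zero, so that $q$ reaches the southern axis with the limiting value $e^{-U_\infty}$. There $a=-dU$ and $b_-=0$, so that $q\,e^{-U}$ is constant. Therefore
\begin{equation}
q(S)=e^{U(S)-2U_\infty}.
\label{qS}
\end{equation}

The same value must be obtained by integrating along the pass. Let $h=\int_Na$ along $C$, and set $p=e^{h-U(N)}\tilde p$ and $q=e^{-h-U(N)}\tilde q$. Then
\begin{equation}
d\tilde p=e^{-2h}b_+\tilde q,\qquad d\tilde q=-e^{2h}b_-\tilde p ,
\label{ode}
\end{equation}
with $(\tilde p,\tilde q)=(0,1)$ at $N$. We define $\Xi=\tilde q(S)$, which equals one in a static field. By Eq.~\eqref{forms}, $h(S)=2\int_C\cG[U]-U(N)-U(S)$. Comparing with Eq.~\eqref{qS}, we find that $\Xi>0$ and
\begin{equation}
\int_C\cG[U]-\tfrac12\ln\Xi=W_A .
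\label{geom}
\end{equation}

\subsection{The data collected by the satellite}

It remains to express Eq.~\eqref{geom} in terms of quantities measured by $B$. A geodesic that meets the axis has zero angular momentum. Its four-velocity is thus $u=\Gamma(e_0+v\,e_1)$ with $\Gamma=(1-v^2)^{-1/2}$. Here $e_0=e^{-U}(\partial_t+\omega\partial_\varphi)$ is the four-velocity of the locally nonrotating observers, $e_1$ and $e_2$ are the unit tangent and outward normal to $C$, and $e_3$ is the unit azimuthal vector. Since $d\tau_B/dt=e^U/\Gamma$, the clock gives
\begin{equation}
U=y+\ln\Gamma .
\label{Uy}
\end{equation}

The forms dual to $e_0$ and $e_3$ obey $d\epsilon^0=dU\wedge\epsilon^0$ and $d\epsilon^3=(d\ln\rho-dU)\wedge\epsilon^3-\chi\wedge\epsilon^0$. With frame components labelled by $i=1,2$, Cartan's equations give the connection forms
\begin{align}
\Omega^0{}_i&=U_i\,\epsilon^0+\tfrac12\chi_i\,\epsilon^3,\qquad\Omega^0{}_3=\tfrac12\chi,\nonumber\\
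\Omega^3{}_i&=(\ln\rho-U)_i\,\epsilon^3-\tfrac12\chi_i\,\epsilon^0 ,
\end{align}
where $U_i=dU(e_i)$. If $\kappa$ is the curvature of $C$ in the meridional part of the metric \eqref{metric}, it follows that
\begin{align}
\nabla_ue_2&=\Gamma\big(U_2e_0+v\kappa\,e_1-\tfrac12\chi_2e_3\big),\nonumber\\
\nabla_ue_3&=\tfrac12\Gamma\big(v\chi_1e_0+\chi_1e_1+\chi_2e_2\big).
\end{align}
The geodesic equation implies $u\cdot\nabla_ue_2=0$, i.e. $U_2=v^2\kappa$.

The rest space of $B$ is spanned by $E=\Gamma(v\,e_0+e_1)$, $e_2$ and $e_3$. Gyroscopes measure the rotation of this triad, with rates
\begin{align}
d\alpha/d\tau_B&\equiv E\cdot\nabla_ue_2=v\kappa,\nonumber\\
d\sigma_1/d\tau_B&\equiv E\cdot\nabla_ue_3=\tfrac12\chi_1,\\
d\sigma_2/d\tau_B&\equiv e_2\cdot\nabla_ue_3=\tfrac12\Gamma\chi_2 .\nonumber
\end{align}
The proper length along $C$ is $d\hat l=\Gamma v\,d\tau_B$, and the star is conformally invariant. Hence, along the pass,
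\begin{equation}
\star dU=\Gamma v^2d\alpha,\quad\chi=2\Gamma v\,d\sigma_1,\quad\star\chi=2v\,d\sigma_2 .
\label{data}
\end{equation}
Inserting Eqs.~\eqref{Uy} and \eqref{data} in Eq.~\eqref{geom}, we arrive at
\begin{equation}
\boxed{\begin{aligned}
\cW[C]\equiv{}&\frac12\int_C\sin\theta\left[(y+\ln\Gamma)\,d\theta+\Gamma v^2d\alpha\right]\\
&-\frac12\ln\Xi=W_A ,
\end{aligned}}
\label{exact}
\end{equation}
where $\Xi$ is computed from the same data through Eq.~\eqref{ode}.\footnote{The angle $\theta$ refers to the canonical coordinates, but it needs no model of the source either. The direction $\psi$ of $C$ in the $(\rho,z)$ plane obeys $d\rho=e^{U-\gamma}\cos\psi\,d\hat l$, $dz=-e^{U-\gamma}\sin\psi\,d\hat l$ and $d\psi=\kappa\,d\hat l+\star d(U-\gamma)$. The remaining Einstein equations give $\gamma_\rho-i\gamma_z=\rho[(U_\rho-iU_z)^2-\frac14(\chi_\rho-i\chi_z)^2]$. With the data \eqref{Uy} and \eqref{data} this is a closed system of ordinary differential equations along $C$. It starts at $N$ from $\rho=\gamma=0$ and from the measured flight-path angle.} This is exact for every polar geodesic, for every choice of $O$ between $N$ and $S$, and for all values of the mass and spin multipoles. At order $c^{-2}$ it reduces to Eq.~\eqref{law}.

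Let us check it in two cases. For a circular orbit of areal radius $r_B$ and colatitude $\vartheta$ in the Schwarzschild field, one has $\rho^2=r_B(r_B-2Gm)\sin^2\vartheta$ and $z=(r_B-Gm)\cos\vartheta$, in units of the time at infinity, and $v^2=Gm/(r_B-2Gm)$. The term containing $\alpha$ is
\begin{equation}
\frac{Gm}{2}\int_0^\pi\frac{\sin\vartheta\,d\vartheta}{\sqrt{\rho^2+z^2}}=-\frac12\ln\Big(1-\frac{2Gm}{r_B}\Big).
\end{equation}
For a static $A$, Eq.~\eqref{exact} then gives $e^{2y}=(1-3Gm/r_B)/(1-2Gm/r_A)$, in agreement with Ref.~\cite{kohlrus}.

Next, Eqs.~\eqref{green}, \eqref{e1} and \eqref{geom} imply
\begin{equation}
-\frac12\ln\Xi=\frac1{8\pi}\int_{\rm outside}\frac{|\chi|^2}{r}\,d^3x\geq0 .
\end{equation}
For $\omega=2GJ/r^3$ and a circular pass, the volume integral is $3G^2J^2/r^4$ at leading order. Along the pass $\chi=0$ and $\star\chi=k\,d\cos\theta$ with $k=6GJ/r^2$, so that Eq.~\eqref{ode} gives $\Xi\simeq1-k^2/6$, which is the same result. Around the Earth this term is of order $10^{-31}$.

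\section{Observational windows}

The window of Ref.~\cite{bls} is bounded from below by the rotational term. Even if that term is subtracted, the oblateness leaves a shift $\frac7{54}J_2Gm/r_A\simeq10^{-13}$ at $r_B=\frac32r_A$. In contrast, Eq.~\eqref{exact} gives $\cS=0$ exactly, so that for a stationary axisymmetric source the window has no lower edge.

A real planet is not axisymmetric, and only finitely many passes can be averaged. Let us bound the resulting background at order $c^{-2}$. We assume only that a nonnegative density of total mass $m$ rotates rigidly inside a ball of radius $R$ centred at $O$. We average over $K$ copies of a pass, equally spaced in longitude with respect to the body, such that $C$ has length $\ell$ and lies in $r\geq r_0>R$.

The Legendre expansion of $1/|{\bf x}-{\bf x}'|$ splits the potential into terms $\Phi_l$ of degree $l$. From the standard inequality $P_l^2+(1-x^2)P_l'^2/[l(l+1)]\leq1$ on $[-1,1]$ we get
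\begin{equation}
|\Phi_l|\leq\frac{GmR^l}{r^{l+1}},\qquad|\nabla\Phi_l|\leq(l+1)\frac{GmR^l}{r^{l+2}} .
\end{equation}
The average keeps only the azimuthal orders that are multiples of $K$. For $l<K$ it therefore keeps only the zonal part of $\Phi_l$, which contributes nothing to Eq.~\eqref{WG}. For $l\geq K$ we use $|\cG[\Phi_l]|\leq\frac12(|\Phi_l|/r+|\nabla\Phi_l|)\,dl$. Hence
\begin{equation}
|\cW-W_A|\leq\frac{Gm\,\ell}{2r_0^2}\sum_{l\geq K}(l+2)\Big(\frac R{r_0}\Big)^l .
\label{bound}
\end{equation}
For $r_0=\frac32R$ the sum equals $3(K+4)(2/3)^K$.

For the Earth we take $Gm=4.435\times10^{-3}\,$m, $R=6400\,$km, $r_0=9600\,$km, $\ell\leq3.2\,r_0$ and $K=73$, and the right side of Eq.~\eqref{bound} is $2.4\times10^{-20}$. Such passes are supplied by a polar orbit of radius $r_1\simeq9660\,$km, whose ground track repeats after $73$ revolutions in $8$ sidereal days. Its small departures from exact repetition can be removed by thrusters, whose action is included in ${\bf f}$. For an outer satellite at $r_2\simeq26800\,$km, with $73$ revolutions in $37$ days, the bound is negligible. The window is thus
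\begin{equation}
{\rm Earth:}\qquad|\cS|>3\times10^{-20},
\label{window}
\end{equation}
and its edge lies more than seven orders of magnitude below that of Ref.~\cite{bls}. Terms of order $c^{-4}$, about $10^{-19}$, are not part of this bound. For the axisymmetric part of the field they are accounted for by Eq.~\eqref{exact}.

We can also ask whether new physics could escape the test. For the original one it can. The static shift at $r_B=\frac32r_A$ is $y=\Phi(r_B)-\frac12r_B\Phi'(r_B)-\Phi(r_A)$, and for $\Phi\propto{\rm Re}\,r^{-s}$ it vanishes at every $r_A$ whenever $(3/2)^s=1+s/2$. This equation has infinitely many complex roots by Hadamard's factorization theorem. Taking moduli shows that ${\rm Re}\,s\to+\infty$ along them. Infinitely many decaying non-Newtonian potentials are therefore invisible.

The present test has no such blind spot for $\bar\Phi$. If $\Delta\bar\Phi$ has a fixed sign, Eq.~\eqref{signal} shows that a single null result forces $\Delta\bar\Phi=0$ in the whole shell. For an arbitrary sign, consider a smooth family of passes that foliates the shell with nonzero normal velocity $\mu$. Suppose that $\cS=0$ for all pairs of them and for all $O$ in an interval of the axis inside the shell. Note that moving $O$ only reweights the same data. Differentiating Eq.~\eqref{signal} along the family gives, on each leaf $\Sigma$,
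\begin{equation}
\oint_\Sigma\frac{\mu\,\Delta\bar\Phi}{|{\bf x}-O|}\,dS=0 .
\end{equation}
As a function of $O$, the integral is the potential of an axisymmetric surface layer. It is harmonic inside $\Sigma$ and zero on an interval of the axis, so all its Legendre coefficients about a point of that interval vanish, and it is zero throughout the interior. Being continuous and decaying, it is zero outside as well, by the maximum principle. The density of the layer must then vanish. Thus the law holds for the family {\it if and only if} $\Delta\bar\Phi=0$ in the shell.

\section{Experimental device}

Each satellite needs a clock, an accelerometer and a tracking system. At order $c^{-2}$ the gyroscopes are unnecessary, since Eq.~\eqref{W} uses only the trajectory. The rate $y$ is obtained with two-way links, which cancel the first-order Doppler effect \cite{vessot}; several stations or a relay are needed to cover a whole pass.\footnote{For a station on the axis, two-way timing assigns exactly the coordinate $t$ of Eq.~\eqref{metric}, because $(t,\varphi)\to(-t,-\varphi)$ is an isometry.} No prescribed radius has to be reached. This avoids the problem, raised in Ref.~\cite{bls}, of locating the null orbit without using the effect under test.

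Optical clocks with a fractional uncertainty of $10^{-18}$ have been proposed for space missions \cite{focos}, and we take this figure as a reference. On the inner orbit the kinematic term of Eq.~\eqref{law} is $\frac32v^2\simeq7\times10^{-10}$. At known period, an error of $10^{-18}$ then corresponds to $7\,$mm in the mean radius, or to a radial accelerometer bias of $9\times10^{-9}\,{\rm m/s^2}$.

The orbit need not be exactly polar. If a nearly circular orbit misses the axis by an angle $\varepsilon$, we use Eq.~\eqref{W} and divide it by $\cos\varepsilon$. The two missing caps involve $\Phi+r\,\partial_r\Phi$, in which the monopole cancels. Their contribution is about $\varepsilon^2J_2GmR^2/r_1^3$, which is below $10^{-18}$ for $\varepsilon\leq0.1^\circ$.

Time-dependent fields are not cancelled. The lunisolar tidal potential is of order $10^{-16}$ at $r_1$ and $10^{-15}$ at $r_2$, and it must be subtracted together with the tidal response of the Earth.

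\section{Applications}

\subsection{Yukawa-like corrections}

For a source of density $\varrho\geq0$ and arbitrary shape, a Yukawa interaction of strength $\beta$ and range $\lambda$ adds the potential
\begin{equation}
\Phi_Y({\bf x})=-G\beta\int\varrho({\bf x}')\,\frac{e^{-|{\bf x}-{\bf x}'|/\lambda}}{|{\bf x}-{\bf x}'|}\,d^3x' .
\end{equation}
Outside the source $\Delta\Phi=\Phi_Y/\lambda^2$, which has a fixed sign, so no cancellation can occur in Eq.~\eqref{signal}. The mean of $\Phi_Y$ over a sphere of radius $r>R$ is $-\beta Gm\,\mathcal F e^{-r/\lambda}/r$, where $\mathcal F\geq1$ is the mass average of $\sinh(r'/\lambda)/(r'/\lambda)$. If $V$ contains the shell $r_1<r<r_2$, it follows that
\begin{equation}
|\cS|\geq|\beta|\,\frac{Gm}{\lambda}\left(e^{-r_1/\lambda}-e^{-r_2/\lambda}\right).
\end{equation}
This needs no model of the interior of the Earth, for either the Newtonian or the Yukawa field. It thereby breaks the degeneracy described in Ref.~\cite{berge}.

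For $\lambda=10^7\,$m and the orbits above, $|\cS|\gtrsim1.4\times10^{-10}|\beta|$. A null result at $10^{-18}$ would give $|\beta|\lesssim7\times10^{-9}$. In the equatorial test a point source produces
\begin{equation}
y=\beta\,\frac{Gm}{r_A}\left[e^{-x}-\Big(1+\frac x2\Big)e^{-3x/2}\right],\quad x=\frac{r_A}\lambda ,
\end{equation}
where we find $x/2$ in place of the $x$ printed in Ref.~\cite{bls}. At the same range, this enters the window of that work only for $|\beta|\gtrsim0.08$. The perigee of LAGEOS~II yields the tighter limit $|\beta|\lesssim10^{-11}$ at a range of one Earth radius \cite{lucchesi}, but it relies on a geopotential model. We do not improve on that number; what we gain is independence from the model.

The sign property extends to a chameleon field $\phi$ \cite{khoury} with coupling $\beta_\phi$ and runaway potential $\mathcal V$. In vacuum one has $\Delta\Phi=\beta_\phi\mathcal V'(\phi)/M_p$ with $\mathcal V'<0$, so that $\cS\neq0$ for any shape of the source. This assumes that neither the spacecraft nor its clock is screened; see Ref.~\cite{levy} for a study of clocks in such theories.

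\subsection{Power-like corrections}

Let us finally add to the Newtonian field the term $-Gm\,\Theta^\xi/r^{\xi+1}$, with $\xi>0$. On a circular pass $\int\cG[F]=(rF)'$ for any radial function $F$, and therefore
\begin{equation}
\cS=-\xi\,Gm\,\Theta^\xi\left(\frac1{r_1^{\xi+1}}-\frac1{r_2^{\xi+1}}\right).
\end{equation}
The case $\xi=2$, considered in Ref.~\cite{bls}, shows why the polar geometry matters. In the equatorial plane this correction coincides with a quadrupole such that $J_2R^2=2\Theta^2$, and the actual oblateness of the Earth mimics $\Theta\simeq1.5\times10^5\,$m. At order $c^{-2}$, no measurement of clock rates or of motion within that plane can tell the two apart. In $\cS$ the quadrupole cancels identically and the correction survives. A null result at $10^{-18}$ would give $\Theta\lesssim3\times10^2\,$m, compared with the value $2.5\times10^5\,$m projected for the Earth in Ref.~\cite{bls}.

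\section{Summary and conclusions}

We have shown that the vanishing of the frequency shift at $r_B=\frac32r_A$ is the simplest instance of an exact law of GR, Eq.~\eqref{exact}. Around any isolated, stationary and axisymmetric body, half of a polar orbit determines the redshift of a reference clock with respect to infinity, with no knowledge of the mass, the spin or the multipoles. Comparing two orbits gives a null test that requires neither spherical symmetry, slow rotation, weak fields nor circular motion. In the weak field the test measures a weighted integral of $\Delta\Phi$, and a family of orbits detects every violation of Laplace's equation by the longitude-averaged potential. For a rigid Earth of unknown shape, the Newtonian background is below $3\times10^{-20}$.

The departures from axial symmetry have been controlled only at order $c^{-2}$, and tides must still be modelled. The sensitivities quoted are analytic projections for an assumed accuracy, not limits from data. Reaching them will require a full error budget for the links, the tracking and the time-dependent field of the Earth.

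\end{document}
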